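# The domain Markov property and the Gaussian free field without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all random distributions on the unit ball of $\mathbb R^d$, $d\ge2$, that satisfy the domain Markov property with scaling of Aru and Powell. Each is the sum of a Gaussian free field, an independent stable noise and a deterministic harmonic term. Consequently, either the moment hypothesis or the boundary hypothesis can be deleted from their characterisation of the free field. We also remove the scaling hypothesis, in arbitrary bounded domains. In the conformally invariant setting we show that no moments are needed, which answers a question of Berestycki, Powell and Ray. Finally, we weaken harmonicity to analyticity and characterise the fractional Gaussian fields of every positive order.

## 1. Results

Throughout, $d\ge2$ and $\mathbb B$ is the open unit ball. We write $G_D$ for the Dirichlet Green function of $-\Delta$ in $D$, and $\Gamma_D$ for the Gaussian free field (GFF) with covariance $G_D$. The field $\Gamma$ is $\Gamma_{\mathbb B}$ extended by zero. For a ball $B=B(a,r)$ and a distribution $u$, put
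$$(S_Bu,f)=r^{\gamma}\,(u,f(a+r\,\cdot)),$$
where $\gamma=1+d/2$ unless stated otherwise.

Let $h$ be a random distribution on $\mathbb R^d$ supported in $\overline{\mathbb B}$. The domain Markov property with scaling is the following condition.

> **(DMP)** For every ball $B\Subset\mathbb B$ we can write $h=h^B+\varphi^B$, where the summands are independent, $h^B\overset{d}{=}S_Bh$, and $\varphi^B$ is almost surely harmonic in $B$.

Call a sequence of nonnegative $f_n\in C_c^\infty(\mathbb B)$ *admissible* if the integrals $\int f_n$ are bounded, the supports approach $\partial\mathbb B$, and $f_n(x)\le Cf_n(y)$ whenever $|x|=|y|$, with $C$ independent of $n$. Fix a nonnegative $\eta\in C_c^\infty(0,1)$ of integral one. The basic example is
$$f_\delta(x)=\delta^{-1}\eta\big((1-|x|)/\delta\big),\qquad\delta\to0 .$$

### Previous results

To my knowledge, the strongest results so far are the following.

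- **Aru and Powell [AP]** proved that $h$ is a multiple of $\Gamma$ under three hypotheses: (DMP); all $(h,f)$ are centred with finite fourth moments; and $(h,f_n)\to0$ in $L^2$ along admissible sequences. They expected that the moment assumption could be relaxed, and asked whether harmonicity could be.
- **Berestycki, Powell and Ray** characterised the planar GFF by conformal invariance and the Markov property, assuming four moments [BPR1] and later $1+\varepsilon$ moments [BPR2]. They asked for the minimal moment assumption, and whether any positive moment suffices [BPR2, Question 1.6].
- **Aru and Woessner [AW]** replaced independence by a martingale-type condition, in regular domains. They assume uniform fourth moment bounds and asymptotic scaling of variances. They also characterise fractional fields of order $0<s<1$, assuming $s$-harmonicity.

Our results keep independence, so they do not contain the martingale-type theorems of [AW].

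### Classification

Consider real arrays $c=(c_\beta)_{|\beta|\le N}$ indexed by multi-indices. Put $(R_rc)_\beta=r^{\gamma+|\beta|}c_\beta$ and $jf(x)=(\partial^\beta f(x))_{|\beta|\le N}$. Call a Lévy measure $\lambda$ on this finite-dimensional space *homogeneous* if $(R_r)_*\lambda=r^d\lambda$ for all $r>0$. By Minlos' theorem, such a $\lambda$ defines a random distribution $J_\lambda$ through
$$\mathbb E e^{i(J_\lambda,f)}=\exp\int_{\mathbb B}L(jf(x))\,dx,\qquad L(v)=\int\big(e^{ic\cdot v}-1-ic\cdot v\,1_{|c|\le1}\big)\lambda(dc).$$
Thus $J_\lambda$ is a finite sum of derivatives of stable white noises. The noises differentiated $k$ times have index $2d/(d+2+2k)$.

**Theorem 1 (classification).** *The field $h$ satisfies (DMP) if and only if*
$$h\overset d=m+\sigma\Gamma+J_\lambda ,$$
*where $\sigma\ge0$, $\lambda$ is a homogeneous Lévy measure (possibly zero) for some finite $N$, $J_\lambda$ is independent of $\Gamma$, and $m$ is a deterministic distribution supported in $\overline{\mathbb B}$ and harmonic in $\mathbb B$.*

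**Theorem 2 (no moments, or no boundary condition).** *Suppose $h$ satisfies (DMP) and one of the following:*

*(a) $(h,f_{\delta_n})\to0$ in probability along one sequence $\delta_n\to0$;*

*(b) $\mathbb E|(h,f)|^{2d/(d+2)}<\infty$ for all $f\in C_c^\infty(\mathbb R^d)$.*

*Then $h\overset d=m+\sigma\Gamma$ with $m$ as in Theorem 1. In particular, $h\overset d=\sigma\Gamma$ if $h$ is centred.*

*If $h$ satisfies (DMP) and $(h,f_n)\to0$ in probability along every admissible sequence, then $h|_{\mathbb B}\overset d=\sigma\Gamma_{\mathbb B}$, with no moment or centring assumption.*

The exponent in (b) is optimal. Symmetric stable white noise of index $2d/(d+2)$ satisfies (DMP) by Theorem 1, and has all moments of lower order.

### Removing scaling

Let $D\subset\mathbb R^d$ be any bounded connected open set and $h$ a random distribution on $D$. We now use only the following Markov property.

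> **(M)** For every ball $B\Subset D$ we can write $h|_B=h_B+\varphi_B$, where $\varphi_B$ is harmonic in $B$ and $h_B$ is independent of $(\varphi_B,\,h|_{D\setminus\overline B})$.

No relation between the laws of the different $h_B$ is imposed. For a centre $a$, a spherical harmonic $Y$ of degree $\ell$ and $\zeta\in C_c^\infty(0,\infty)$, define the test function
$$[\zeta,Y](a+t\theta)=t^{1-d-\ell}\zeta(t)Y(\theta),\qquad t>0,\ |\theta|=1 .$$
We ask that the fields $h_B$ have zero boundary values.

> **(Z)** For all $a\in D$, all $Y$ and all compact $I\subset(0,\operatorname{dist}(a,\partial D))$, we have $(h_{B(a,r)},[\zeta,Y])\to0$ as $\delta\to0$, uniformly over $r\in I$ and $\zeta\in C_c^\infty(r-\delta,r)$ with $\|\zeta\|_1\le1$.

We write (Z$_0$) if the convergence is in probability, and (Z$_1$) if it is in $L^1$. The hypotheses of [AP] imply (M) and (Z$_1$); see Section 2.

**Theorem 3 (no scaling).** *If $h$ satisfies (M) and (Z$_1$), then*
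$$h\overset d=m+\sigma\Gamma_D+H,$$
*where $m$ is a deterministic distribution, $\sigma\ge0$ is a constant, and $H$ is a random harmonic function independent of $\Gamma_D$. If the $h_B$ are centred, we may take $m=0$.*

The term $H$ is unavoidable, since nothing is assumed at $\partial D$. Convergence in $L^1$ cannot be weakened to $L^p$ with $p<1$, as a Poisson point process shows. Uniformity in $r$ is needed to exclude a random multiple of a fixed Dirac mass.

### The conformally invariant setting

In [BPR2], each proper simply connected $D\subset\mathbb C$ carries a linear process $h^D$ indexed by $C_c^\infty(D)$. With every integrability requirement deleted, the assumptions there are as follows.

1. The map $f\mapsto(h^D,f)$ is continuous in probability. Moreover, $(h^D,f_n)\to0$ in probability whenever $f_n\ge0$, the supports approach $\partial D$, and $G_D(f_n,f_n)\to0$.
2. The family of laws is conformally invariant.
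3. For each Jordan domain $D'\subset D$, the process $h^D$ is a sum of two independent processes. The first has the law of $h^{D'}$ in $D'$ and vanishes outside $D'$. The second is harmonic in $D'$.

**Theorem 4.** *Under assumptions 1–3, there is $\sigma\ge0$ such that $h^D\overset d=\sigma\Gamma_D$ for all $D$.*

### Weakening harmonicity

Let (DMP$^\omega$) be (DMP) with "harmonic" replaced by "real-analytic". For $s>0$, let $\Gamma^s$ be the zero boundary fractional Gaussian field [LSSW]. Its Cameron–Martin space is the completion of $C_c^\infty(\mathbb B)$ for the squared norm $\int|p|^{2s}|\hat u(p)|^2dp$. Thus $\Gamma^1$ is a multiple of $\Gamma$.

**Theorem 5.** *Let $s>0$ and $\gamma=s+d/2$. Suppose $h$ satisfies (DMP$^\omega$) and $\mathbb E|(h,f)|^{d/\gamma}<\infty$ for all $f\in C_c^\infty(\mathbb R^d)$. When $s=1$, condition (a) of Theorem 2 may replace the moment condition. Then $h$ is Gaussian.*

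*Suppose in addition that the law of $h$ is rotation invariant, that each $\varphi^B$ is a measurable function of $h$, and that $(h,1)$ is not almost surely constant. Then $h-\mathbb Eh\overset d=\sigma\Gamma^s$ for some $\sigma>0$.*

In Section 6 we show that "analytic" cannot be weakened to "smooth", and that each of the three additional hypotheses is needed.

**Method.** The Markov property forces the whole field to be infinitely divisible. Unique continuation then forces each of its jumps to be a distribution supported at a single point. Such jumps can be classified explicitly.

## 2. Preliminaries

### Infinite divisibility

Suppose all finite-dimensional marginals of a random distribution $h$ on an open set are infinitely divisible (ID). Then its law is ID, by Minlos' theorem applied to the roots of its characteristic functional. The Lévy–Khintchine formula [Fe, FM] states that
$$\mathbb Ee^{i(h,f)}=\exp\Big(i(m,f)-\tfrac12K(f,f)+\int\big(e^{i(u,f)}-1-i(u,f)1_{q^*(u)\le1}\big)\nu(du)\Big).$$
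Here $m$ is a distribution, $K$ is a continuous nonnegative symmetric bilinear form, $q$ is a continuous seminorm on test functions, and $q^*(u)=\sup_{q(f)\le1}|(u,f)|$. The Lévy measure $\nu$ lives on nonzero distributions and satisfies
$$\int 1\wedge q^*(u)^2\,\nu(du)<\infty. \tag{1}$$
In particular, $\nu$ is $\sigma$-finite. The pair $(K,\nu)$ is unique and determines the law up to a deterministic shift. It is additive under independent sums and is pushed forward by continuous linear maps. We use three further facts.

**(L1)** If $h$ lies almost surely in a measurable linear subspace $V$, then $\nu$ is carried by $V$.

Indeed, suppose $A\subset V^c$ and $0<\nu(A)<\infty$. Write $h$ in law as an independent sum of a field $h'$ and a compound Poisson sum with intensity $\nu|_A$. The event of no jump shows that $h'\in V$ almost surely. The event of exactly one jump then gives a contradiction.

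We apply (L1) to the distributions supported in a closed set, and to those analytic in a ball. The latter space is measurable, since analyticity is expressed by countably many bounds on derivatives.

**(L2)** If $(h,f)$ and $(h,g)$ are independent, then $(u,f)(u,g)=0$ for $\nu$-a.e. $u$. This follows from uniqueness of the Lévy measure in $\mathbb R^2$.

**(L3)** Let $X_n$ be real ID variables with Lévy measures $\nu_n$. If $X_n\to0$ in probability, then $l_n:=\nu_n\{|y|>1\}\to0$ [Sa, Theorem 8.7]. If $X_n\to0$ in $L^1$, then also $\int_{|y|>1}|y|\,d\nu_n\to0$.

For the second claim, let $X_n'$ be $X_n$ with its jumps of modulus greater than one removed. Then $X_n'\to0$ in probability, and the event of exactly one such jump gives
$$\mathbb E|X_n|\ge\tfrac12\,\mathbb P(|X_n'|\le\tfrac12)\,e^{-l_n}\int_{|y|>1}|y|\,d\nu_n .$$

We also use Khintchine's theorem: a limit in law of sums of independent, uniformly negligible random vectors is ID [Sa, Theorem 9.3].

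### Spherical harmonics

As in [AP], if $\varphi$ is harmonic in $B(a,r)$, then $c_Y(\varphi)=t^{-\ell}\int\varphi(a+t\theta)Y(\theta)\,d\theta$ does not depend on $t\in(0,r)$. Hence
$$(\varphi,[\zeta,Y])=c_Y(\varphi)\int\zeta,\qquad\zeta\in C_c^\infty(0,r). \tag{2}$$
Summing over an orthonormal basis, $\varphi=\sum_Yc_Y(\varphi)t^\ell Y$ locally uniformly. The functions $[\zeta,Y]$ span a dense subspace of $C_c^\infty(B(a,r)\setminus\{a\})$.

Now take $a=0$, and let $\zeta_n\in C_c^\infty(1-\delta_n,1)$ with $\delta_n\to0$ and $\|\zeta_n\|_1\le1$. Write $\zeta_n$ as a difference of nonnegative functions in $C_c^\infty(1-\delta_n,1)$ of bounded mass, and write $Y=(Y+C)-C$ with $C=2\|Y\|_\infty$. This shows that
$$[\zeta_n,Y]\ \text{ is a signed sum of four admissible sequences.} \tag{3}$$
If every $h_B$ is distributed as $S_B$ applied to one fixed field, uniformity in $r$ in (Z) is automatic. In that case (Z) follows from convergence to zero along admissible sequences.

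## 3. The jumps of a self-similar Markov field

In Lemmas 6–8, $\gamma>0$ is arbitrary. The first lemma is the classical argument that self-decomposable laws are ID, in the operator form of Urbanik [U].

**Lemma 6.** *Under (DMP$^\omega$), the field $h$ and every $\varphi^B$ are ID.*

*Proof.* Let $B=B(a,r)\Subset\mathbb B$ and $z=a/(1-r)\in\mathbb B$. The balls $B_t=z+t(\mathbb B-z)$, $0<t<1$, are compactly contained in $\mathbb B$, and $B_r=B$. Put $S_t=S_{B_t}$, $S_1=\mathrm{id}$ and $S_0=0$. Then $S_tS_{t'}=S_{tt'}$.

Fix test functions $g_1,\dots,g_k$, and let $\phi_t(\xi)$ be the characteristic function of $((S_th,g_i))_{i\le k}$. It is jointly continuous on $[0,1]\times\mathbb R^k$. At $t=0$ this uses $\gamma>0$ and the compact support of $h$.

For $0<t<t'\le1$, apply $S_{t'}$ to the decomposition of $h$ in $B_{t/t'}$. This gives
$$\phi_{t'}=\phi_t\,\phi_{t,t'}$$
for some characteristic function $\phi_{t,t'}$. For $t=0$ take $\phi_{0,t'}=\phi_{t'}$.

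On some ball about $\xi=0$ we have $|\phi_t|\ge1/2$ for all $t$. On that ball, $\phi_{t,t'}\to1$ uniformly as $t'-t\to0$. Hence the corresponding random vectors are uniformly negligible. Since $\phi_1=\prod_{i<n}\phi_{i/n,(i+1)/n}$, Khintchine's theorem shows that $h$ is ID.

In particular, $\phi_r$ has no zeros. The characteristic function of $((\varphi^B,g_i))_i$ is therefore $\phi_1/\phi_r$. Partitioning $[r,1]$ shows in the same way that it is ID. ∎

A nonzero distribution supported at a point $x$ has the form $(u,f)=\sum_\beta c_\beta\partial^\beta f(x)$, with finitely many nonzero $c_\beta$. We call it a *point distribution* and write $u=(x,c)$. Let $\deg c$ be the largest $|\beta|$ with $c_\beta\ne0$. In these coordinates,
$$S_{B(a,r)}(x,c)=(a+rx,R_rc).$$

**Lemma 7.** *Under (DMP$^\omega$), the Lévy measure $\nu$ of $h$ is carried by point distributions with $x\in\mathbb B$, and*
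$$(S_B)_*\nu=\nu|_{\{x\in B\}}\qquad\text{for all balls }B\Subset\mathbb B. \tag{4}$$

*Proof.* By Lemma 6, $\nu=\nu_B+\pi_B$, where $\nu_B=(S_B)_*\nu$ and $\pi_B$ is the Lévy measure of $\varphi^B$. By (L1), $\nu_B$ is carried by distributions supported in $\overline B$, and $\pi_B$ by distributions analytic in $B$.

So $\nu$-a.e. $u$ has the following property: for every ball $B\Subset\mathbb B$ with rational centre and radius, $u$ is analytic in $B$ or supported in $\overline B$. If such a $u$ fails to be analytic near some $x\in\mathbb B$, shrinking $B$ to $x$ shows that its support is $\{x\}$. Thus $\nu$-a.e. $u$ is either analytic in $\mathbb B$ or a point distribution.

Since $\nu_B\le\nu$, the same alternative holds $\nu_B$-a.e. But a nonzero distribution supported in $\overline B$ cannot be analytic in $\mathbb B$. So $\nu_B$ is carried by point distributions. Undoing $S_B$, so is $\nu$, with $x\in\overline{\mathbb B}$.

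Taking $B=r\mathbb B$ gives $\nu\{|x|=r\}\ge\nu\{|x|=1\}$ for every $r\in(0,1)$. By $\sigma$-finiteness, $\nu\{|x|=1\}=0$. Finally, $\nu_B\{x\notin B\}=0$ and $\pi_B\{x\in B\}=0$, which gives (4). ∎

**Lemma 8.** *Let $\nu$ be a Lévy measure on $\mathcal D'(\mathbb B)$ that is carried by point distributions and satisfies (4). Then $\nu=dx|_{\mathbb B}\otimes\lambda$, where $\lambda$ is a homogeneous Lévy measure on arrays of some finite degree $N$.*

*Proof.* Let $Q\subset\mathbb B$ be a closed ball. On test functions supported in a fixed compact neighbourhood of $Q$, the seminorm $q$ is bounded by a multiple of some $C^N$ norm. Let $u=(x,c)$ with $x\in Q$. If $\deg c>N$, then $q^*(u)=\infty$. Otherwise, testing against cutoffs of the monomials $(\cdot-x)^\beta$ gives $q^*(u)\ge C_Q^{-1}|c|$. By (1),
$$\nu\{x\in Q,\ \deg c>N\}<\infty,\qquad\int_{\{x\in Q\}}1\wedge|c|^2\,d\nu<\infty. \tag{5}$$

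For a Borel set $A$ of arrays bounded away from zero, $\nu(dx\times A)$ is therefore a Radon measure on $\mathbb B$. By (4), its restrictions to any two balls of equal radius compactly contained in $\mathbb B$ are translates of each other. So its mollifications are constant, and it equals $\lambda(A)\,dx$ for a number $\lambda(A)$. Thus $\nu=dx\otimes\lambda$.

Now (4) reads $(R_r)_*\lambda=r^d\lambda$ for $r<1$, and hence for all $r>0$. The set $\{\deg c>N\}$ is invariant under $R_r$ and has finite measure by (5), so it is null. The second bound in (5) shows that $\lambda$ is a Lévy measure. ∎

**Lemma 9.** *Let $\gamma=1+d/2$, and let $\nu\ne0$ be as in Lemma 8. Then*
$$\liminf_{\delta\to0}\ \nu\{|(u,f_\delta)|>1\}>0 .$$

*Proof.* Take $N$ minimal, so that $\lambda\{\deg c=N\}>0$. Put $\Lambda(v)=\lambda\{|c\cdot v|>1\}$. This function is lower semicontinuous by Fatou's lemma, and $\Lambda(R_rv)=r^d\Lambda(v)$.

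Choose $r=\delta^{(1+N)/(\gamma+N)}$. Since $\gamma\le d$, we have $r^{-d}\delta\ge1$. In the coordinates $x=(1-\delta t)\theta$, this gives
$$\nu\{|(u,f_\delta)|>1\}=r^{-d}\int_{\mathbb B}\Lambda(R_r\,jf_\delta(x))\,dx\ \ge\int_0^1\!\!\int\Lambda(R_r\,jf_\delta(x))\,(1-\delta t)^{d-1}d\theta\,dt. \tag{6}$$

For $|\beta|=k$ we have
$$\partial^\beta f_\delta(x)=\delta^{-1-k}\big((-\theta)^\beta\eta^{(k)}(t)+O(\delta)\big).$$
Since $\gamma>1$, the ratio $(1+k)/(\gamma+k)$ is strictly increasing in $k$. Hence $R_r\,jf_\delta(x)\to v(t,\theta)$, where $v_\beta=(-\theta)^\beta\eta^{(N)}(t)$ if $|\beta|=N$ and $v_\beta=0$ otherwise.

For each $c$ of degree $N$, we have $c\cdot v(t,\theta)\ne0$ on a set of $(t,\theta)$ of positive measure. By Fubini's theorem, $\lambda\{c\cdot v(t,\theta)\ne0\}>0$ on a set of positive measure. On this set, $\Lambda(Mv)>0$ for large $M$. Since $\Lambda(Mv)=M^{d/(\gamma+N)}\Lambda(v)$, also $\Lambda(v)>0$ there. Fatou's lemma applied to (6) completes the proof. ∎

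**Corollary 10.** *Assume (DMP$^\omega$). Suppose that either $\mathbb E|(h,f)|^{d/\gamma}<\infty$ for all $f$, or $\gamma=1+d/2$ and condition (a) holds. Then $h$ and all $\varphi^B$ are Gaussian.*

*Proof.* Since $\pi_B\le\nu$, it suffices to show that $\nu=0$. In the second case this follows from Lemma 9 and (L3).

In the first case, suppose $\lambda\ne0$. Choose $\beta$ of minimal length with $\lambda\{c_\beta\ne0\}>0$, and a test function $f$ equal to $x^\beta/\beta!$ near $\overline{\mathbb B}$. Then $(u,f)=c_\beta$ for $\nu$-a.e. $u$. By homogeneity,
$$\nu\{|(u,f)|>t\}=Ct^{-d/(\gamma+|\beta|)}\quad\text{with } C>0.$$
So the Lévy measure of $(h,f)$, restricted to $\{|y|>1\}$, has infinite moment of order $d/\gamma$. By [Sa, Theorem 25.3], so does $(h,f)$, a contradiction. ∎

## 4. Proofs of Theorems 1 and 2

Here $\gamma=1+d/2$.

**Sufficiency in Theorem 1.** The property (DMP) is preserved by independent sums. It holds for $\Gamma$, and it holds for $m$ with $\varphi^B=m-S_Bm$.

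It remains to treat $J_\lambda$. Homogeneity gives $L(R_rv)=r^d\big(L(v)+ib_r\cdot v\big)$ for some array $b_r$. Write $J_\lambda=J'+J''$ as an independent sum, by splitting the defining integral into the parts over $B$ and over $\mathbb B\setminus B$. A change of variables gives
$$S_BJ_\lambda\overset d=J'+m_B,\qquad (m_B,f)=\int_Bb_r\cdot jf(x)\,dx .$$
The remainder $J''-m_B$ is constant in $B$, hence harmonic there. So $J_\lambda$ satisfies (DMP).

**Necessity.** By Lemmas 6–8, $h$ is ID and has the Lévy measure of some $J_\lambda$. We identify its Gaussian covariance $K$. This form is supported in $\overline{\mathbb B}\times\overline{\mathbb B}$, so it extends to $C^\infty(\mathbb R^d)$.

The Gaussian covariance of $h^B$ is
$$K_B(f,g)=r^{d+2}K\big(f(a+r\,\cdot),g(a+r\,\cdot)\big).$$
The difference $K-K_B$ is the Gaussian covariance of $\varphi^B$. So it is nonnegative, and $(K-K_B)(\Delta g,\cdot)=0$ for $g\in C_c^\infty(B)$.

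Fix $\rho\in C_c^\infty(\mathbb B)$ of integral one, and put $\rho_{a,r}=r^{-d}\rho((\cdot-a)/r)$. Then
$$K(-\Delta\rho_{a,r},f)=K_B(-\Delta\rho_{a,r},f)=K(-\Delta\rho,f(a+r\,\cdot))\longrightarrow K(-\Delta\rho,1)\,f(a)$$
as $r\to0$, locally uniformly in $a\in\mathbb B$. Integrating against $g(a)\,da$ gives
$$K(-\Delta g,f)=\sigma^2\int fg,\qquad g\in C_c^\infty(\mathbb B),\ f\in C^\infty(\mathbb R^d). \tag{7}$$
Here $\sigma^2=K(-\Delta\rho,1)$, which is nonnegative, as the choice $f=-\Delta g$ shows.

By (7), the kernel of $K-\sigma^2G_{\mathbb B}$ is harmonic in each variable on $\mathbb B\times\mathbb B$, and hence smooth there. Therefore
$$K(f,f)\le C\|f\|_{H^{-1}(\mathbb R^d)}^2 \tag{8}$$
for $f$ supported in $\frac34\mathbb B$.

Take $B=\frac12\mathbb B$, and $\chi\in C_c^\infty(\frac34\mathbb B)$ equal to one near $\overline B$. For every $f\in C_c^\infty(\mathbb R^d)$,
$$K_B(f,f)=K_B(\chi f,\chi f)\le K(\chi f,\chi f)\le C'\|f\|_{H^{-1}(\mathbb R^d)}^2 .$$
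Undoing the scaling, (8) holds for all $f\in C_c^\infty(\mathbb R^d)$, with a new constant.

Thus $K(\cdot,f)$ belongs to $H^1(\mathbb R^d)$. It is supported in $\overline{\mathbb B}$, so it lies in $H_0^1(\mathbb B)$. By (7), it solves $-\Delta v=\sigma^2f$ in $\mathbb B$. Hence $K=\sigma^2G_{\mathbb B}$.

We conclude that $h\overset d=m+\sigma\Gamma+J_\lambda$ for a deterministic $m$ supported in $\overline{\mathbb B}$. It remains to show that $m$ is harmonic. The characteristic functional of $h$ has no zeros, so the law of $h$ determines that of $\varphi^B$. Comparing with the decomposition of $\sigma\Gamma+J_\lambda$ found above shows that $m-S_Bm$ is harmonic in $B$. So for every $\rho\in C_c^\infty(\mathbb B)$,
$$(\Delta m,\rho_{a,r})=r^{\gamma-d-2}(\Delta m,\rho).$$
Integrate in $a$ against a test function of integral one, and let $r\to0$. The left side converges, while $r^{\gamma-d-2}\to\infty$. Hence $(\Delta m,\rho)=0$. This proves Theorem 1. ∎

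**Proof of Theorem 2.** Under (a) or (b), Corollary 10 gives $\lambda=0$.

Suppose now that $(h,f_n)\to0$ in probability along all admissible sequences. Then (a) holds, so these variables are Gaussian, and their means $(m,f_n)$ tend to zero. By (2) and (3), $c_Y(m)=0$ for all $Y$. Hence $m=0$ in $\mathbb B$. ∎

## 5. Proofs of Theorems 3 and 4

Steps 1–3 use only (M) and (Z$_0$). Call a ball *small* if it is compactly contained in a punctured ball $B(a,R)\setminus\{a\}$ with $B(a,R)\Subset D$. Small balls cover $D$. Their sub-balls are small, and each is compactly contained in another small ball.

### Step 1. Nested decompositions

Let $B=B(a,r)\Subset D$. Take $\zeta_n\ge0$ of integral one, supported in $(r-1/n,r)$. By (2) and (Z$_0$),
$$c_Y(\varphi_B)=\lim_n\,(h,[\zeta_n,Y])\quad\text{in probability}.$$
So $\varphi_B$ is a function of the restriction of $h$ to any inner neighbourhood of $\partial B$.

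Let $B\Subset U\Subset D$ be balls. Then $\varphi_U$ is a function of $h|_{D\setminus\overline B}$. With $\psi=\varphi_B-\varphi_U$ on $B$, we obtain
$$h_U|_B=h_B+\psi,\qquad h_B\text{ is independent of }(\psi,\ h_U|_{U\setminus\overline B}). \tag{9}$$
Moreover, $c_Y(\psi)=\lim_n(h_U,[\zeta_n,Y])$. Expanding $\psi$ in spherical harmonics, we see that each $(\psi,f)$ and each $(h_B,f)$ is a limit in probability of variables $(h_U,g)$ with $g\in C_c^\infty(B)$. In particular, $\psi$ and $h_B$ are functions of $h_U$.

Finally, if $r<r'$ and $\zeta\ge0$ has integral one and is supported just below $r$, then
$$c_Y(\varphi_{B(a,r)})-c_Y(\varphi_{B(a,r')})=(h_{B(a,r')},[\zeta,Y])-(h_{B(a,r)},[\zeta,Y]).$$
By (Z$_0$), the map $r\mapsto c_Y(\varphi_{B(a,r)})$ is therefore continuous in probability.

### Step 2. The field $h_B$ is ID for every small ball $B$

Let $U=B(a,R)\Subset D$, and let $\zeta\in C_c^\infty(r_0,R)$ with $r_0>0$. Take an equally spaced partition $r_0<\dots<r_n=R$. Put
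$$B_i=B(a,r_i),\qquad h_i=h_{B_i},\qquad\psi_i=\varphi_{B_{i-1}}-\varphi_{B_i}.$$
Choose $\chi_i\in C_c^\infty(r_{i-1},r_i)$ with values in $[0,1]$, equal to one except within distance $\varepsilon$ of the endpoints. Let $\chi=\sum_i\chi_i$. Since $h_U=h_i+\sum_{k>i}\psi_k$ on $B_i$, formula (2) gives
$$(h_U,[\chi\zeta,Y])=\sum_{i=1}^n\Big\{(h_i,[\chi_i\zeta,Y])+c_Y(\psi_i)\int_0^{r_{i-1}}\chi\zeta\Big\}. \tag{10}$$

The $i$th summand is a function of $Z_i=(\psi_i,\ h_i|_{B_i\setminus\overline{B_{i-1}}})$. By Step 1, $Z_i$ is independent of $h_{i-1}$, while $Z_1,\dots,Z_{i-1}$ are functions of $h_{i-1}$. So the summands are independent. By (Z$_0$) and the continuity in Step 1, they tend to zero in probability as $n\to\infty$, uniformly in $i$ and $\varepsilon$.

For fixed $n$ and small $\varepsilon$, we have $(1-\chi)\zeta=\sum_{0<i<n}\kappa_i$, where $\kappa_i$ is supported within $\varepsilon$ of $r_i$ and $\|\kappa_i\|_1=O(\varepsilon)$. With $B'=B(a,r_i+2\varepsilon)$,
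$$(h_U,[\kappa_i,Y])=(h_{B'},[\kappa_i,Y])+c_Y(\varphi_{B'}-\varphi_U)\int\kappa_i .$$
Both terms tend to zero in probability as $\varepsilon\to0$. So if $\varepsilon=\varepsilon_n$ decreases fast enough, (10) converges in probability to $(h_U,[\zeta,Y])$.

This argument applies simultaneously to finitely many pairs $(\zeta,Y)$. By Khintchine's theorem and density, $h_U|_{U\setminus\{a\}}$ is ID. By the approximation in Step 1, so is $h_B$ for every ball $B\Subset U\setminus\{a\}$.

### Step 3. The jumps are point distributions

Let $B$ be small, and let $\nu_B$ be the Lévy measure of $h_B$. For a ball $B'\Subset B$, we have $\Delta h_B=\Delta h_{B'}$ in $B'$. By (9), this distribution is independent of $h_B|_{B\setminus\overline{B'}}$.

Apply (L2) to countable dense sets of test functions. It follows that $\nu_B$-a.e. $u$ is harmonic in $B'$ or supported in $\overline{B'}$. Using all rational $B'$ as in Lemma 7, we find that $\nu_B$-a.e. $u$ is harmonic in $B$ or is a point distribution.

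For harmonic $u$ and $\zeta_n$ as in Step 1, $(u,[\zeta_n,Y])=c_Y(u)$ for all $n$. By (Z$_0$) and (L3), applied to all multiples of $Y$, the harmonic $u$ with $c_Y(u)\ne0$ form a null set. Hence $\nu_B$ is carried by point distributions.

The Laplacian is injective on point distributions and preserves their supports. So the identity $\Delta h_B=\Delta h_{B'}$ in $B'$ gives
$$\nu_{B'}=\nu_B|_{\{x\in B'\}}. \tag{11}$$

### Proof of Theorem 4

By continuity in probability and Minlos' theorem, $h=h^{\mathbb B}$ has a version in $\mathcal D'(\mathbb B)$. Assumption 3 gives (M), and conformal invariance gives $h_B\overset d=S_Bh$ with $\gamma=2$.

An admissible sequence is dominated by a radial admissible sequence. Since $G_{\mathbb B}\ge0$, it therefore satisfies $G_{\mathbb B}(f_n,f_n)\to0$. So assumption 1 and (3) give (Z$_0$), and also $(h,f_\delta)\to0$ in probability.

Apply Steps 2 and 3 in one small ball and rescale. It follows that $h$ is ID and that its Lévy measure is carried by point distributions. By (11), this measure satisfies (4). Lemmas 8 and 9 and (L3) show that it vanishes. So $h$ is Gaussian.

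The mean of $h$ is a distribution invariant under the Möbius group of the disc. The generating vector fields span every tangent plane, so the mean is constant. It is zero by the boundary condition.

By conformal invariance, every $h^D$ is centred Gaussian, and so the boundary convergence in assumption 1 holds in $L^1$. Now [BPR2, Theorem 1.4] states that assumptions 1–3 imply the conclusion when the fields are centred, have $1+\varepsilon$ moments, and satisfy the boundary condition in $L^1$. All of these have been verified. ∎

We return to Theorem 3, and assume (Z$_1$) from now on. Put $\eta_{r,\delta}(t)=\delta^{-1}\eta((r-t)/\delta)$.

### Step 4. There are no jumps

Let $B=B(a,R)$ be small, let $I\subset(0,R)$ be a compact interval, and put $\omega(y)=|y|1_{|y|>1}$. By (11), the Lévy measure of $(h_{B(a,r)},[\eta_{r,\delta},Y])$ is the image of $\nu_B$ under $u\mapsto(u,[\eta_{r,\delta},Y])$, restricted to $\mathbb R\setminus\{0\}$. So (Z$_1$) and (L3) give
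$$\int\nu_B(du)\int_I\omega\big((u,[\eta_{r,\delta},Y])\big)\,dr\longrightarrow0\qquad(\delta\to0). \tag{12}$$

Let $u$ be supported at $x$, with $t_0=|x-a|$ in the interior of $I$. The functional $\zeta\mapsto(u,[\zeta,Y])$ has the form $\sum_{i\le k}b_i\zeta^{(i)}(t_0)$. If it is nonzero, choose $k$ with $b_k\ne0$. For $r=t_0+\delta y$ with $0<y<1$,
$$(u,[\eta_{r,\delta},Y])=\delta^{-1-k}\big((-1)^kb_k\eta^{(k)}(y)+O(\delta)\big).$$
The inner integral in (12) then has lower limit at least $|b_k|\,\|\eta^{(k)}\|_1>0$.

Apply Fatou's lemma for countably many $I$ and $Y$. It follows that $\nu_B$-a.e. $u$ annihilates all $[\zeta,Y]$, and so is supported at $a$. The same conclusion holds for a ball $B'\Subset B$ that contains $a$ but has a different centre. By (11), $\nu_B=0$.

Thus $h_B$ is Gaussian for every small $B$. For such balls, the convergence in (Z) therefore holds in $L^2$.

### Step 5. The covariance

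This step adapts the covariance arguments of [BPR1, AP, AW]. Fix a small ball $B$, and let $K$ be the covariance of $h_B$. By (9), $K(\Delta g,f)=0$ when $g$ is supported in a ball $B'\Subset B$ and $f$ is supported off $\overline{B'}$. So off the diagonal, the kernel of $K$ is a smooth function $k(x,y)$, harmonic in each variable.

Let $\tau(r)=\log(1/r)$ if $d=2$, and $\tau(r)=r^{2-d}$ otherwise. In the following estimates, $x$ and $y$ lie in a compact subset of $B$ and all radii are small. Put
$$X_r=(\varphi_{B(x,r)}-\varphi_B)(x),\qquad Y_0=1/|\partial\mathbb B|.$$
With centre $x$, we have $(h_B,[\eta_{r,\delta},Y_0])\to X_r$ in $L^2$, locally uniformly in $r$. Integrating against $\zeta(r)\,dr$ gives
$$(h_B,[\zeta,Y_0])=\int\zeta(r)X_r\,dr. \tag{13}$$

For $r'<r$, the increment $X_{r'}-X_r$ is a function of $h_{B(x,r)}$, so it is independent of $X_r$. Using the mean value property in the first variable of $k$,
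$$\operatorname{Var}X_r=\operatorname{Cov}(X_{r'},X_r)=\int k(x,x+r\theta)\,Y_0\,d\theta=b_1(x)\tau(r)+b_2(x).$$
The last equality holds because $k(x,\cdot)$ is harmonic off $x$. Evaluating at two fixed radii shows that $b_1$ and $b_2$ are continuous. Hence $\operatorname{Var}X_r\le C\tau(r)$.

Take a nonnegative radial $\rho$ of integral one, supported in $\{\frac12<|z|<1\}$. By (13) and the Cauchy–Schwarz inequality,
$$|K(\rho_{x,\varepsilon},\rho_{y,\varepsilon})|\le C\tau(\varepsilon).$$
When $|x-y|>2\varepsilon$, we have $K(\rho_{x,\varepsilon},\rho_{y,\varepsilon})=k(x,y)$. So $|k(x,y)|\le C\tau(|x-y|)$ near the diagonal. Since $\varepsilon^d\tau(\varepsilon)\to0$, mollifying gives
$$K(f,g)=\iint f(x)k(x,y)g(y)\,dx\,dy, \tag{14}$$
with $k$ locally integrable.

By Bôcher's theorem, $-\Delta k(x,\cdot)=b(x)\delta_x$, where $b$ is a constant multiple of $b_1$. Thus $K(f,-\Delta g)=\int bfg$. Symmetry of $K(\Delta f,\Delta g)$ now gives
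$$\int b\,(f\Delta g-g\Delta f)=0.$$
Taking $f=1$, and then $f=x_i$, near the support of $g$ shows that $\Delta b=0$ and $\Delta(x_ib)=0$. So $b$ is constant, and
$$K(f,-\Delta g)=\sigma^2\int fg,\qquad f,g\in C_c^\infty(B). \tag{15}$$
Since $\operatorname{Var}(h,\Delta g)=\sigma^2\int|\nabla g|^2$, the constant is nonnegative and agrees on overlapping small balls. As $D$ is connected, it does not depend on $B$.

### Step 6. From balls to $D$

The distributions $\Delta\mathbb Eh_B$, for small $B$, agree on overlaps and define a distribution on $D$. The Laplacian maps $\mathcal D'(D)$ onto itself [H, §§10.7–10.8], so this distribution equals $\Delta m$ for some $m$. In the centred case take $m=0$.

Let $\Phi$ be the characteristic functional of $h-m$. We claim that, for small $B$, $g\in C_c^\infty(B)$ and $f\in C_c^\infty(D)$,
$$\Phi(f-\Delta g)=\Phi(f)\exp\Big(-\sigma^2\int fg-\frac{\sigma^2}2\int|\nabla g|^2\Big). \tag{16}$$

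First suppose $f$ vanishes near $\partial B$. By (M),
$$(h-m,f-\Delta g)=(h_B-\mathbb Eh_B,\ f1_B-\Delta g)+T,$$
where $T$ is independent of $h_B$ and does not depend on $g$. So (16) follows from (15).

For general $f$, take a small ball $B'\Supset B$. On $B'$, the field $h-m$ is the sum of $h_{B'}-\mathbb Eh_{B'}$ and a harmonic function. Let $0\le\kappa_\varepsilon\le1$ be smooth, equal to one near $\partial B$, and supported within $\varepsilon$ of $\partial B$. By (14), $(h-m,f\kappa_\varepsilon)\to0$ in probability. Apply (16) to $f(1-\kappa_\varepsilon)$ and let $\varepsilon\to0$. This proves the claim.

Now put
$$\Psi(f)=\Phi(f)\exp\big(\tfrac12\sigma^2G_D(f,f)\big).$$
By (16), $\Psi(f-\Delta g)=\Psi(f)$ when $g$ is supported in a small ball. A partition of unity extends this to all $g\in C_c^\infty(D)$.

We check that $\Psi$ is positive definite. Given $f_1,\dots,f_k$, choose $g_{i,n}\in C_c^\infty(D)$ converging to $G_Df_i$ in $H_0^1(D)$, and set $f_{i,n}=f_i+\Delta g_{i,n}$. Then $G_D(f_{i,n},f_{i,n})\to0$, so
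$$\Psi(f_i-f_l)=\lim_n\Psi(f_{i,n}-f_{l,n})=\lim_n\Phi(f_{i,n}-f_{l,n}).$$
The right side is a limit of positive semidefinite matrices.

Since $\Psi$ is also continuous and $\Psi(0)=1$, Minlos' theorem shows that it is the characteristic functional of a random distribution $H$. As $\Psi(\Delta g)=1$ for all $g$, this distribution is almost surely harmonic. The definition of $\Psi$ now says that $h-m\overset d=\sigma\Gamma_D+H$, with independent summands. This proves Theorem 3. ∎

## 6. Proof of Theorem 5, and examples

By Corollary 10, $h$ and the $\varphi^B$ are Gaussian. We prove the second assertion, and we may centre all fields.

**Nested Cameron–Martin spaces.** The Cameron–Martin space $\mathcal H$ of $h$ consists of the distributions $f\mapsto\mathbb E[Z(h,f)]$, with $Z$ in the closed linear span of the variables $(h,f)$. The norm of such a distribution is $\|Z\|_2$. For every ball $B\subset\mathbb R^d$, give $\mathcal H_B=S_B\mathcal H$ the transported norm.

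Let $B\Subset\mathbb B$. The field $h^B$ is measurable with respect to $h$ and jointly Gaussian with it. So the closed linear span of $h^B$ is contained in that of $h$. For $Z$ in the former, independence gives $\mathbb E[Z(h,f)]=\mathbb E[Z(h^B,f)]$. Hence $\mathcal H_B\subset\mathcal H$ isometrically.

By rescaling, $\mathcal H_B\subset\mathcal H_{B'}$ isometrically whenever $B\Subset B'$. So $V=\bigcup_B\mathcal H_B$ is an inner product space of compactly supported distributions. The translations $T_a$, the rotations and the maps $S_{r\mathbb B}$ act isometrically on it.

**The norm.** Let $u\in V$. The map $a\mapsto T_au$ is continuous as a distribution, has constant norm, and locally takes values in a single $\mathcal H_B$. It is therefore weakly continuous, and hence norm continuous. So $u*g\in V$ for $g\in C_c^\infty$. By Bochner's theorem there are finite measures $\mu_u$ with
$$\langle T_au,u\rangle=\int e^{ia\cdot p}\mu_u(dp),\qquad\mu_{u*g}=|\hat g|^2\mu_u .$$
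For $u,v\in V\cap C_c^\infty$, the identity $u*v=v*u$ gives $|\hat v|^2\mu_u=|\hat u|^2\mu_v$.

Since $\operatorname{Var}(h,1)>0$, some $w\in V$ has $(w,1)=1$. After convolution we may assume that $w$ is smooth. The functions $w_\varepsilon=\varepsilon^{-d}w(\cdot/\varepsilon)$ belong to $V$, and their Fourier transforms have no common zero. So there is a unique Radon measure $\mu$ with
$$\mu_u=|\hat u|^2\mu\qquad\text{for all }u\in V\cap C_c^\infty .$$

By uniqueness, $\mu$ is rotation invariant. Since $\widehat{S_{r\mathbb B}u}(p)=r^\gamma\hat u(rp)$, it also satisfies $\mu(rA)=r^{2\gamma}\mu(A)$. Hence $\mu=C|p|^{2s}dp$ with $C>0$, and
$$\|u\|^2=C\int|p|^{2s}|\hat u(p)|^2dp,\qquad u\in V\cap C_c^\infty .$$

**Density.** The space $\mathcal H\cap C_c^\infty(\mathbb B)$ is dense in $\mathcal H$. Indeed, $S_{r\mathbb B}u\to u$ as $r\uparrow1$, weakly and with constant norm, and $S_{r\mathbb B}u$ can be mollified within $\mathcal H$.

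The same space is dense in the Cameron–Martin space of $\Gamma^s$. Indeed, for $g\in C_c^\infty(\mathbb B)$ and small $\varepsilon$, we have $w_\varepsilon*g\in\mathcal H$, and $w_\varepsilon*g\to g$ in $C_c^\infty(\mathbb B)$.

So the two Cameron–Martin spaces coincide, with proportional norms. This proves Theorem 5. ∎

**The field $\Gamma^s$ satisfies the hypotheses.** Orthogonal projection onto $\mathcal H_B$ gives an independent decomposition, measurable with respect to the field, in which $v=(-\Delta)^s\varphi^B$ vanishes in $B$. Let $k=\lceil s\rceil$. In $B$, the distribution $(-\Delta)^k\varphi^B=(-\Delta)^{k-s}v$ is zero if $k=s$. Otherwise it is the pairing of $v$ with a multiple of the kernel $|x-y|^{-d-2(k-s)}$, which is analytic off the diagonal. In both cases $\varphi^B$ is analytic in $B$, by elliptic regularity.

**The three additional hypotheses are needed.** Take $s=1$. Each of the following Gaussian fields satisfies (DMP$^\omega$) and two of the three hypotheses, and is not a multiple of $\Gamma$.

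- Without rotation invariance: the free field of a non-isotropic constant-coefficient elliptic operator.
- Without the condition on $(h,1)$: the field $\Gamma$ conditioned on $(\Gamma,1)=0$.
- Without measurability: the field with squared Cameron–Martin norm $\int|\nabla u|^2+(\int u)^2$ on $H^1_0(\mathbb B)$.

In the last two cases, comparison of the Cameron–Martin norms gives $K\ge K_B$, and $\Delta\varphi^B$ is constant in $B$.

**Smoothness is not enough.** Let $\gamma=1+d/2$, and fix a nonzero radial $w\in C_c^\infty(\mathbb B)$. Take a Poisson process of balls $B_i=B(a_i,r_i)\Subset\mathbb B$ with the scale-invariant intensity $r^{-d-1}da\,dr$ familiar from random ball models. With independent fair signs $\epsilon_i$, put
$$h=\sum_i\epsilon_i\,S_{B_i}w .$$

Let $g=G_{\mathbb B}f$, extended by zero. Then $(S_Bw,f)=(S_Bw,-\Delta g)$ for $B\Subset\mathbb B$. Enlarging the range of integration to all balls and using Plancherel's theorem gives
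$$\mathbb E(h,f)^2\le C\int|p|^4|\hat g(p)|^2\int_0^\infty r\,|\hat w(rp)|^2\,dr\,dp=C'G_{\mathbb B}(f,f).$$
So $h$ is a well-defined centred field that satisfies the $L^2$ boundary condition of [AP]. The jumps of each $(h,f)$ are bounded, so all moments are finite.

The balls $B_i\Subset B$ contribute a copy of $S_Bh$. The remaining balls contribute an independent sum that is locally finite in $B$, hence smooth there. Thus $h$ satisfies every hypothesis of [AP] with "harmonic" replaced by "smooth". It is not Gaussian, since its Lévy measure is nonzero.

## References

[AP] J. Aru and E. Powell, *A characterisation of the continuum Gaussian free field in arbitrary dimensions*, J. Éc. polytech. Math. 9 (2022), 1101–1120.

[AW] J. Aru and G. Woessner, *A martingale-type characterisation of the Gaussian free field and fractional Gaussian free fields*, arXiv:2407.16261.

[BPR1] N. Berestycki, E. Powell and G. Ray, *A characterisation of the Gaussian free field*, Probab. Theory Related Fields 176 (2020), 1259–1301.

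[BPR2] N. Berestycki, E. Powell and G. Ray, *$(1+\varepsilon)$ moments suffice to characterise the GFF*, Electron. J. Probab. 26 (2021), no. 44.

[Fe] X. Fernique, *Lois indéfiniment divisibles sur l'espace des distributions*, Invent. Math. 3 (1967), 282–292.

[FM] C. A. Fonseca-Mora, *Lévy processes and infinitely divisible measures in the dual of a nuclear space*, arXiv:1701.06630.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.

[LSSW] A. Lodhia, S. Sheffield, X. Sun and S. S. Watson, *Fractional Gaussian fields: a survey*, Probab. Surv. 13 (2016), 1–56.

[Sa] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.

[U] K. Urbanik, *Lévy's probability measures on Euclidean spaces*, Studia Math. 44 (1972), 119–148.
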